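\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\vac}{|0\rangle}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sP}{\mathsf P}

\title{A counting rule for Goldstone modes and for their dispersion exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Brauner--Murayama--Watanabe rule counts the Nambu--Goldstone modes of a compact internal symmetry, and the quadratic ones among them. We show that these two numbers begin a hierarchy. For every integer $z$, the number of modes with energy $O(k^z)$ is expressed through the action of translations on the charges and the signatures of two matrices of equal-time commutators. The rule covers non-abelian, non-compact, multipole and periodically modulated symmetries, as well as Schwinger terms of unbroken charges, in any dimension. Its proof is non-perturbative and uses no effective action.

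For a given set of charges the rule is an existence theorem. It becomes an equality when the set is complete, with energies defined by first moments of spectral functions. In harmonic systems it gives the exact dispersion exponents. It also shows that non-uniform charges can pair so as to change the exponents without changing the number of modes, and it extends the Nielsen--Chadha inequality to such charges.
\end{abstract}

\tableofcontents

\section{Introduction}

When a continuous global symmetry is spontaneously broken, Goldstone's theorem supplies a gapless excitation. It does not say how many Nambu--Goldstone (NG) modes there are, or how they disperse. For compact internal symmetries the answer is the Brauner--Murayama--Watanabe (BMW) rule, the central result of the lecture notes \cite{Naegels}:
\begin{equation}
n_{\rm NG}=n_{\rm BS}-\tfrac12\rank\rho\ ,\qquad n_{\rm B}=\tfrac12\rank\rho\ ,\qquad
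\rho_{ab}=\lim_{V\to\infty}\frac{-i}{V}\vev{[Q_a,Q_b]}\ .
\label{BMW}
\end{equation}
Here $n_{\rm BS}$ is the number of broken generators and $n_{\rm B}$ is the number of type B modes, which are quadratic. The derivation in \cite{Naegels} needs a local, rotation invariant effective theory in $d\ge3$ spacetime dimensions, with no other massless fields. We remove these hypotheses, admit charges that do not commute with translations, and count the modes of every exponent.

Section \ref{formalism} defines modes and charges. Section \ref{rule} derives the rule. Section \ref{examples} applies it and shows that it is sharp. Section \ref{further} lists what is left open.

\subsection{Motivations}

Nielsen and Chadha first related the number of modes to their dispersion relations \cite{NC}, and Leutwyler identified the role of charge densities \cite{Leutwyler}. The rule \eqref{BMW} was conjectured in \cite{WB}. It was then derived from effective theory \cite{WM}, from Mori's projection method \cite{Hidaka} and from Bogoliubov theory \cite{TN}. Rigorous results on the number or the dispersion of NG modes exist for particular lattice models \cite{Koma,GotoKoma}.

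Non-uniform generators need not produce modes of their own \cite{IO,LM,WMred,HH}, and their counting is presented in \cite{Naegels} as an open problem. The most general answer we know is due to G{\l}\'odkowski \cite{Gthesis,Gpair}. From the coset construction he proposes
\begin{equation}
n_{\rm NG}=\dim\ker\Lambda-\tfrac12\rank\Omega|_{\ker\Lambda}\ ,
\label{Glod}
\end{equation}
where $\ker\Lambda$ consists of the broken generators whose commutators with translations are unbroken, and $\Omega$ is a Berry curvature. The other broken generators drop out of \eqref{Glod}. They are nevertheless known to soften the modes, as effective actions for polynomial shift, multipole and modulated symmetries show \cite{GGHY,SLN,CZL,Gthesis}. Unbroken charges can also enforce gapless modes, through Schwinger terms \cite{Melgar,DHM}. To our knowledge, no formula has been given for the exponents when these mechanisms act together.

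\subsection{Goals of the paper}

We shall prove that, along a given direction in momentum space, the number of modes with energy $O(k^z)$ is
\begin{equation}
n_z=\dim(\fh_z/\fh_{z-1})+\ind_+\rho_{z-1}-\ind_-\rho_z\ .
\label{main}
\end{equation}
Roughly, $\fh_j$ contains the charges that become unbroken after $j$ commutators with the momentum. The $\rho_j$ are Hermitian forms built from equal-time commutators, and $\ind_\pm$ counts positive and negative eigenvalues. Theorem \ref{thm} is the precise statement.

The tools are classical. Estimating energies by ratios of double to single commutators goes back to Feynman \cite{Feynman}. It was applied to broken symmetries by Wagner \cite{Wagner}, and its matrix form underlies Rowe's equations-of-motion method \cite{Rowe}. The exponents and signs that we attach to an analytic Hermitian matrix are its partial multiplicities and sign characteristic \cite{GLR}. Our contribution is to express these invariants through the symmetry data, as in \eqref{main}, and to prove the converse bound.

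\section{Setting the formalism}
\label{formalism}

We work in infinite volume with $d\ge2$, and we only need a lattice $\mathbb Z^{d-1}$ of unbroken translations. In a continuum theory the fields are understood to be smeared. We assume the following.
\begin{itemize}
\item The Hamiltonian $H\ge0$ commutes with the translations. The vacuum $\vac$ is translation invariant and $H\vac=0$.
\item A complex vector space $\mathcal O$ of operators, called local, is given. It contains the identity and is stable under adjoints, translations $A\mapsto A(x)$ and $A\mapsto[H,A]$. These operators, $H$ and the translations preserve a common dense domain containing $\vac$.
\item For $A,B\in\mathcal O$, the equal-time expectation value $\vev{[A^\dagger,B(x)]}$ decays exponentially with $|x|$.
\end{itemize}
For instance, these conditions hold in every translation invariant ground state of a finite-range spin system, with $\mathcal O$ the finitely supported observables.

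\subsection{Two Hermitian forms}

For $A,B\in\mathcal O$ we set
\begin{equation}
C_k(A,B)=\sum_xe^{ik\cdot x}\vev{[A^\dagger,B(x)]}\ ,\qquad M_k(A,B)=C_k(A,[H,B])\ .
\end{equation}
Both are analytic in $k$. Translation invariance gives
\begin{equation}
C_k(A(y),B)=e^{ik\cdot y}C_k(A,B)=C_k(A,B(-y))\ .
\label{transl}
\end{equation}
Let $g$ be a real, smooth, non-zero function of compact support. Normalise $g_L(x)\propto g(x/L)$ by $\sum_xg_L(x)^2=1$, and form the wave packet $A_L=\sum_xg_L(x)e^{ik\cdot x}A(x)$. The sum $\sum_xg_L(x)g_L(x+y)$ is bounded by $1$ and tends to $1$. Dominated convergence then gives
\begin{equation}
C_k(A,B)=\lim_{L\to\infty}\vev{A_L^\dagger B_L-B_LA_L^\dagger}\ ,\qquad
M_k(A,B)=\lim_{L\to\infty}\vev{A_L^\dagger HB_L+B_LHA_L^\dagger}\ .
\label{packet}
\end{equation}
Hence both forms are Hermitian, $M_k\ge0$, and
\begin{equation}
C_{-k}(B^\dagger,A^\dagger)=-C_k(A,B)\ ,\qquad M_{-k}(A^\dagger,A^\dagger)=M_k(A,A)\ .
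\label{adjoint}
\end{equation}

\subsection{What do we mean by a mode?}

Fix a momentum $k_0$, usually zero, and a unit vector $u$. We study the line $k(s)=k_0+su$ near $s=0$. Counting all low-energy states there would be meaningless, because multi-particle states provide infinitely many. We count canonical creation operators instead.

A \emph{family of $n$ modes} consists of operators $B_1(s),\dots,B_n(s)$, defined for small $s>0$, which lie in one finite-dimensional subspace of $\mathcal O$ and satisfy
\begin{equation}
C_{k(s)}(B_i,B_l)=\delta_{il}\ .
\label{ccr}
\end{equation}
Their \emph{energies} are $\epsilon_i(s)=M_{k(s)}(B_i,B_i)$. For a unit vector $c\in\mathbb C^n$ and $B=\sum_ic_iB_i$, the Cauchy--Schwarz inequality gives
\begin{equation}
C_{k(s)}(B,B)=1\ ,\qquad M_{k(s)}(B,B)\le\textstyle\sum_i\epsilon_i\ .
\label{span}
\end{equation}
These modes are excitations of the exact Hamiltonian, in the following sense.

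\begin{proposition}\label{spectral}
Fix $s$, and take $\epsilon>\sum_i\epsilon_i(s)$, $\lambda>1$ and $\delta>0$. Let $\Pi$ project on the states orthogonal to $\vac$ with energy at most $\lambda\epsilon$ and momentum within $\delta$ of $k(s)$. For large $L$, the Gram matrix of the $n$ vectors $\Pi B_{i,L}\vac$ is at least $1-1/\lambda$.
\end{proposition}

\begin{proof}
Subtracting constants changes neither form, so we may take $\vev{B_i}=0$. Let $B$ be as in \eqref{span}. By \eqref{packet}, the squared norm of $B_L\vac$ is at least $1-o(1)$, and $\vev{B_L^\dagger HB_L}\le\sum_i\epsilon_i+o(1)$. The weight above the energy $\lambda\epsilon$ is therefore at most $\sum_i\epsilon_i/(\lambda\epsilon)+o(1)$. The Fourier transform of $g_L$ tends to zero uniformly away from the origin, so the weight outside the momentum window is $o(1)$. All the errors are uniform in $c$.
\end{proof}

In Section \ref{examples} we check that the definition gives the usual count of normal modes in harmonic systems, and that it ignores the multi-magnon continuum of a ferromagnet.

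\subsection{Plane charges}

A \emph{plane charge} is a formal sum $Q=\sum_xj(x)$, specified by a density
\begin{equation}
j(x)=e^{ik_0\cdot x}\sum_{a\ge0}\frac{(iu\cdot x)^a}{a!}\,q_a(x)\ ,
\label{density}
\end{equation}
with finitely many non-zero $q_a\in\mathcal O$. It need not be Hermitian. Uniform charges are plane for $k_0=0$ and every $u$, and so are the multipole moments along $u$. For $d=2$, every charge whose profile is a polynomial times a phase is plane.

We call \emph{germ} a finite combination $X(s)$ of local operators with coefficients meromorphic at $s=0$. A germ or a function is \emph{regular} if it has no pole there. The density \eqref{density} is a residue at $s=0$:
\begin{equation}
j(x)=\Res\ e^{ik(s)\cdot x}X(s)(x)\ ,\qquad X(s)=\sum_as^{-a-1}q_a\ .
\end{equation}
Since $u\cdot x$ takes infinitely many values, $j$ vanishes only if $X$ is regular. Plane charges are thus germs modulo regular germs.

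Multiplication by $s$ defines an operator $\sP$ on plane charges. It differentiates the polynomial profile, so for $k_0=0$ it represents the commutator with the momentum along $u$. For two germs we write $C(X,Y)$ for the function $C_{k(s)}(X(s),Y(s))$ of real $s$, and likewise $M(X,Y)$. Both extend meromorphically.

As usual, $Q$ is \emph{unbroken} if $\vev{[A^\dagger,Q]}=0$ for all $A\in\mathcal O$.

\begin{lemma}\label{unbroken}
The charge of $X$ is unbroken if and only if $C(W,X)$ is regular for every regular $W$. In particular, $\sP$ maps unbroken charges to unbroken charges.
\end{lemma}

\begin{proof}
By \eqref{transl}, $\vev{[A^\dagger(y),Q]}=\Res\,e^{ik(s)\cdot y}C(A,X)$. Up to a phase this is a polynomial in $u\cdot y$, whose coefficients are non-zero multiples of the polar coefficients of $C(A,X)$.
\end{proof}

\subsection{Flat charges and conserved charges}

A germ, or its charge, is \emph{flat} if $M(X,X)$ is regular. For the moment of degree $\nu-1$ of a density $q$, this means that $M_{su}(q,q)=O(s^{2\nu})$. Because $M\ge0$, the flat germs form a vector space $\mathcal F$. It contains the regular germs and is stable under multiplication by regular functions.

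A plane charge is \emph{conserved} if
\begin{equation}
[H,j(x)]=\sum_\mu\big(J_\mu(x+e_\mu)-J_\mu(x)\big)\ ,
\label{continuity}
\end{equation}
with currents of the form \eqref{density}. A conserved charge need not be flat. The shift $\phi\to\phi+u\cdot x$ of a free massless scalar is a symmetry, but it raises the energy density. The next lemma measures this obstruction.

\begin{lemma}\label{flat}
Let $\fg$ be a finite-dimensional $\sP$-stable space of conserved plane charges, and let $n_{\rm BS}$ be the codimension of its unbroken subspace. Then $\tau(X,Y)=\Res M(X,Y)$ is a Hermitian form on $\fg$. The flat subspace $\ff\subset\fg$ contains the unbroken charges and the kernel of $\sP$, and
\begin{equation}
2\dim(\fg/\ff)=\rank\tau\le n_{\rm BS}\ .
\end{equation}
In particular, every conserved uniform charge is flat.
\end{lemma}

\begin{proof}
Let $Y_\mu$ be germs of the currents of $X$. By \eqref{continuity}, the germ
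\[
Z=[H,X]-\sum_\mu\big(e^{ik_\mu(s)}Y_\mu(e_\mu)-Y_\mu\big)
\]
has zero density, so it is regular. By \eqref{transl} the sum does not contribute to $C$. Hence $M(W,X)=C(W,Z)$ for every germ $W$.

The right-hand side is regular when $W$ is regular or unbroken. Thus $\tau$ is well defined, the unbroken charges are flat, and they lie in the kernel of $\tau$. If $X$ has a simple pole, then $M(X,X)=C(X,Z)$ has at most a simple pole. It is non-negative for both signs of $s$, so it is regular.

By Cauchy--Schwarz, $\tau$ vanishes on $\ff\times\ff$. If $X$ is not flat, then $M(X,X)\sim cs^{-2r}$ with $c>0$ and $r\ge1$. In that case $s^{2r-1}X$ is flat and $\tau(X,s^{2r-1}X)=c$. So $\ff$ equals its own $\tau$-orthogonal complement, which implies $\rank\tau=2\dim(\fg/\ff)$.
\end{proof}

\section{Counting rule through equal-time commutators}
\label{rule}

\subsection{Intuitive picture}

Suppose that $M(q,q)\sim s^{2\nu}$, $M(q',q')\sim s^{2\nu'}$ and $C(q,q')\sim s^r$. The flat germs $q/s^\nu$ and $q'/s^{\nu'}$ then have a commutator with a pole of order $z=\nu+\nu'-r$. Rescaling them to satisfy \eqref{ccr} leaves an energy of order $s^z$.

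A broken charge and its order parameter have $(\nu,\nu',r)=(1,0,0)$, and give a type A mode. Two conjugate charges have $(1,1,0)$, and give a type B mode. Two unbroken charges with a Schwinger term have $(1,1,1)$. In general all these pairings compete, and the task is to find the pole orders of the whole commutator matrix.

\subsection{The symmetry data}

Let $\ff$ be any $\sP$-stable space of flat charges, and let $\mathcal G\subset\mathcal F$ be the space of all germs whose charge lies in $\ff$. It is stable under multiplication by regular functions. For $j\ge0$ we define
\begin{equation}
\fh_j=\{Q\in\ff:\ \sP^jQ\ \text{is unbroken}\}\ ,\qquad \beta_j(X,Y)=\Res\,s^jC(X,Y)\ .
\end{equation}
The spaces $\fh_j$ increase with $j$, and each $\beta_j$ is a Hermitian form on $\mathcal G$.

By Lemma \ref{unbroken}, $Y$ is $\beta_j$-orthogonal to all regular germs exactly when its charge lies in $\fh_j$. Therefore $\beta_j$ induces a form $\rho_j$ on $\fh_j$. In terms of the densities \eqref{density},
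\begin{equation}
\rho_j(Q,Q')=\sum_{a+b+1\ge j}\ \sum_xe^{ik_0\cdot x}\,\frac{(iu\cdot x)^{a+b+1-j}}{(a+b+1-j)!}\,\vev{[q_a^\dagger,q_b'(x)]}\ .
\label{rhoj}
\end{equation}
Neither $H$ nor any order parameter appears in this expression. We assume from now on that $\dim(\ff/\fh_0)$ and $\rank\rho_0$ are finite, which is automatic if $\ff$ is finite-dimensional.

\begin{lemma}\label{index}
$\ind_\pm\beta_j=\dim(\ff/\fh_j)+\ind_\pm\rho_j$.
\end{lemma}

\begin{proof}
Let $\mathcal G_j$ be the space of germs with charge in $\fh_j$, and let $X_1,\dots,X_m$ be a basis of $\mathcal G$ modulo $\mathcal G_j$. The functionals $\beta_j(\,\cdot\,,X_a)$ are independent on regular germs, so there are regular $W_a$ with $\beta_j(W_a,X_b)=\delta_{ab}$. On the span $S$ of the $W_a$ and the $X_a$, the form has the matrix
$\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. This has $m$ positive and $m$ negative eigenvalues, so $\mathcal G=S\oplus S^\perp$.

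The orthogonal complement of the $W_a$ contains $\mathcal G_j$ and has the same codimension $m$. Hence $\mathcal G_j=\mathrm{span}(W_a)\oplus S^\perp$. The $W_a$ are orthogonal to all of $\mathcal G_j$, so the form on $S^\perp$ has the indices of $\rho_j$.
\end{proof}

\subsection{Poles of the commutator matrix}

Let $\mathcal N$ be the kernel of $\beta_0$. Since $\mathcal G$ is stable under multiplication by $s$, we have $X\in\mathcal N$ exactly when $C(Y,X)$ is regular for all $Y\in\mathcal G$. So $\mathcal N$ lies in the kernel of every $\beta_j$.

We say that $X_1,\dots,X_p\in\mathcal G$ \emph{generate} $\mathcal G$ if every element of $\mathcal G$ is, modulo $\mathcal N$, a combination of them with regular coefficients. Such families exist, because $\mathcal N$ has finite codimension by Lemma \ref{index}.

We use Rellich's theorem \cite[Ch.~II, \S6]{Kato}: a Hermitian matrix that is analytic in one real variable can be diagonalised, locally, by an analytic unitary matrix.

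\begin{lemma}\label{poles}
For any generating family, the unbounded eigenvalues of $\Gamma_{ab}=C(X_a,X_b)$ behave as $\eta_ic_is^{-z_i}$, with integers $z_i\ge1$, signs $\eta_i$ and $c_i>0$. For every $z\ge1$,
\begin{equation}
\#\{i:\ \eta_i=\pm1,\ z_i\ge z\}=\ind_\pm\beta_{z-1}-\ind_\mp\beta_z\ ,
\label{count}
\end{equation}
and $\sum_iz_i=\rank\beta_0$. Moreover there are $Y_i\in\mathcal G$ with $C(Y_i,Y_l)=\eta_is^{-z_i}\delta_{il}$.
\end{lemma}

\begin{proof}
Apply Rellich's theorem to $s^r\Gamma$, with $r$ large enough to remove the poles. This gives a generating family $Y_i$ with a diagonal commutator matrix. An entry with a pole equals $\eta_is^{-z_i}$ times a positive regular function, and we absorb the square root of that function in $Y_i$.

For regular $f_i$ and $f_i'$, only the entries with a pole contribute to
\[
\beta_j\Big(\sum_if_iY_i,\sum_if_i'Y_i\Big)=\sum_i\eta_i\Res\,s^{j-z_i}\bar f_if_i'\ .
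\]
The $i$th residue pairs the Taylor coefficients whose orders add up to $z_i-j-1$. Its matrix is the antidiagonal unit matrix of size $w=\max(z_i-j,0)$, which has $\lceil w/2\rceil$ positive and $\lfloor w/2\rfloor$ negative eigenvalues. Taking $j=0$ gives $\rank\beta_0=\sum_iz_i$.

Now consider $\ind_+\beta_{z-1}-\ind_-\beta_z$. Terms with $z_i<z$ contribute nothing. For the others put $w=z_i-z+1$. The contribution is $\lceil w/2\rceil-\lfloor(w-1)/2\rfloor=1$ if $\eta_i=1$, and $\lfloor w/2\rfloor-\lceil(w-1)/2\rceil=0$ if $\eta_i=-1$. Reversing all signs gives the other case of \eqref{count}.
\end{proof}

By Lemma \ref{index}, the right-hand side of \eqref{count} with the upper signs is the number $n_z$ of \eqref{main}. We write $\bar n_z$ for the same expression with $\ind_+$ and $\ind_-$ exchanged.

\subsection{Completeness and the converse bound}

Call a flat germ $X$ \emph{inert} if $C(Y,X)$ is regular for every flat $Y$. We say that $\ff$ is \emph{complete} if every flat germ is the sum of an element of $\mathcal G$ and an inert germ. The space of all flat charges is complete by definition.

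\begin{lemma}\label{converse}
If $\ff$ is complete, every family of $n>n_z$ modes satisfies $\sum_i\epsilon_i(s)\ge c\,s^{z-1}$ for some $c>0$ and all small $s>0$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_p$ generate $\mathcal G$. By completeness the elements of $\mathcal N$ are inert, and the $X_a$ also generate $\mathcal F$. In particular the pole order of $C$ on $\mathcal F$ is bounded.

Choose a finite-dimensional $\mathcal A\subset\mathcal O$ containing the values of the modes and of the $X_a$. Rellich's theorem gives an analytic basis $A_a(s)$ of $\mathcal A$ with $M(A_a,A_b)=\mu_a\delta_{ab}$ and $\mu_a\ge0$.

If $\mu_a$ vanishes identically, then $s^{-r}A_a$ is flat for every $r$. The bound on pole orders then forces $C(Y,A_a)=0$ for all flat $Y$. Such directions contribute to neither form, and we discard them.

Each remaining $\mu_a$ is the square of a real analytic function $\sigma_a$. The germs $E_a=A_a/\sigma_a$ are flat and orthonormal for $M$. The components of the flat germs $X_b$ along the $E_a$ are bounded, hence regular. So the $E_a$ generate $\mathcal F$ as well. Apply Lemma \ref{poles} to $\mathcal F$ with these two generating families. It shows that exactly $n_z$ positive eigenvalues of $C(E_a,E_b)$ have a pole of order at least $z$. Since $n>n_z$, the $n$th largest eigenvalue is at most a constant times $s^{1-z}$.

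On the other hand, the modes span an $n$-dimensional space on which $C/M\ge1/\sum_i\epsilon_i$, by \eqref{span}. By the min--max principle, the $n$th largest eigenvalue is at least $1/\sum_i\epsilon_i$.
\end{proof}

\subsection{Counting rule and classification}

We can now assemble the result.

\begin{theorem}\label{thm}
Consider a system satisfying the hypotheses of Section \ref{formalism} and a line $k(s)=k_0+su$. Let $\ff$ be a $\sP$-stable space of flat plane charges, with $\dim(\ff/\fh_0)$ and $\rank\rho_0$ finite. For $z\ge1$ set
\[
n_z=\dim(\fh_z/\fh_{z-1})+\ind_+\rho_{z-1}-\ind_-\rho_z\ .
\]
\begin{enumerate}
\item[(i)] We have $n_1\ge n_2\ge\dots\ge0$. There is a family of $n_1$ modes of momentum $k(s)$ such that, for every $z$, the first $n_z$ have energy $O(s^z)$. The same holds at momentum $-k(s)$ with $\bar n_z$.
\item[(ii)] If $\ff$ is complete, no family of more than $n_z$ modes has all its energies $o(s^{z-1})$. In that case exactly $n_z-n_{z+1}$ of the modes in (i) have energy of order $s^z$.
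\item[(iii)] The exponents supplied by (i) at $k(s)$ and at $-k(s)$ add up to
\begin{equation}
\sum_iz_i=2\dim(\ff/\fh_0)+\rank\rho_0\ .
\label{sum1}
\end{equation}
If $\ff$ is the flat part of a space $\fg$ of conserved charges, as in Lemma \ref{flat}, this becomes
\begin{equation}
\sum_iz_i=2n_{\rm BS}-\rank\tau+\rank\rho_0\ \ge\ n_{\rm BS}\ .
\label{sum2}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Take the $Y_i$ of Lemma \ref{poles} and set $B_i=s^{z_i/2}Y_i$. Then $C(B_i,B_l)=\eta_i\delta_{il}$, and $M(B_i,B_i)=O(s^{z_i})$ because $Y_i$ is flat. The $B_i$ with $\eta_i=1$ are modes at $k(s)$. By \eqref{adjoint}, the adjoints of the others are modes at $-k(s)$. Lemmas \ref{index} and \ref{poles} now give (i) and \eqref{sum1}. Lemma \ref{flat} turns \eqref{sum1} into \eqref{sum2}.

The first claim of (ii) is Lemma \ref{converse}. For the second, apply that lemma to one mode with $z_i=z$ together with the $n_{z+1}$ modes of larger exponent. The sum of their energies is at least $cs^z$, while the modes of larger exponent contribute $O(s^{z+1})$.
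\end{proof}

Four comments place the theorem among the earlier rules.

First, let $\ff$ be spanned by $n_{\rm BS}$ independent broken uniform charges, with $k_0=0$. They are flat by Lemma \ref{flat}, and $\fh_0=0$, $\fh_1=\ff$. Equation \eqref{rhoj} gives $\rho_1=i\rho$ and $\rho_j=0$ for $j\ge2$. Since $\rho$ is real and antisymmetric,
\[
n_1=n_{\rm BS}-\tfrac12\rank\rho\ ,\qquad n_2=\tfrac12\rank\rho\ ,\qquad n_3=0\ .
\]
This is \eqref{BMW}, without compactness, rotation invariance or a restriction on the dimension. These modes exist whatever other gapless excitations are present.

Second, include the unbroken uniform charges as well. They lie in the kernel of $\rho_1$, and $\rho_0$ is their Schwinger term. The BMW count is increased by $\ind_+\rho_0$ modes of exponent one. In a normal fluid, for example, the Schwinger term between particle number and momentum along $u$ is proportional to the density, and gives $\ind_+\rho_0=1$ on that pair. This is the low-energy weight usually attributed to broken boosts \cite{AN}.

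Third, $n_{\rm BS}$ in \eqref{sum2} counts all the broken plane charges, including those which an inverse Higgs constraint would eliminate. A charge that adds no mode still adds to the sum of the exponents. For uniform charges $\tau=0$, and the sum over both directions is at least $2n_{\rm BS}$. Equation \eqref{sum2} thus extends the Nielsen--Chadha count $n_{\rm I}+2n_{\rm II}\ge n_{\rm BS}$, with each mode weighted by its exponent.

Finally, completeness is necessary for the rule to be exact in both directions. If it fails, adjoining finitely many flat charges, with their images under powers of $\sP$, raises $\rank\beta_0$. Some $n_z$ or $\bar n_z$ then increases.

\section{Concrete examples}
\label{examples}

In this section $k_0=0$, and $\kappa^2=\sum_\mu4\sin^2(k_\mu/2)$.

\subsection{Ferromagnetism}

We first verify completeness in an interacting model, with $\mathcal O$ the space of all local observables. Take the spin-$\frac12$ nearest-neighbour Heisenberg ferromagnet with all spins up.

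If $\vev A=0$, then $A\vac$ is a finite combination of configurations with $r\ge1$ reversed spins. Its Bloch transform $\psi_k[A]$ is a finitely supported function on the translation classes of such configurations. Writing $H_k$ for the Hamiltonian at momentum $k$, we have
\begin{align*}
C_k(A,B)&=(\psi_k[A],\psi_k[B])-(\psi_{-k}[B^\dagger],\psi_{-k}[A^\dagger])\ ,\\
M_k(A,A)&=(\psi_k[A],H_k\psi_k[A])+(\psi_{-k}[A^\dagger],H_{-k}\psi_{-k}[A^\dagger])\ .
\end{align*}
The operator $H_k$ preserves $r$, and for $r=1$ it is proportional to $\kappa^2$. For $r\ge2$, $H_0$ is proportional to the Laplacian of an infinite connected graph. It is therefore strictly positive on finitely supported functions. By continuity, on any fixed finite support $H_k$ is bounded below by a positive constant for small $k$.

So the components of a flat germ with $r\ge2$ are regular, and those with $r=1$ have at most simple poles. Subtracting regular multiples of $S^-/s$ and $S^+/s$ removes the latter and leaves an inert germ. The two broken spin components thus form a complete set, with $n_1=n_2=1$ and $n_3=0$. By (ii) there is no second gapless mode, although the multi-magnon continuum is gapless.

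\subsection{Multipole symmetries}

Let $H=\sum_xh(x)$ be a finite-range spin Hamiltonian, and let $q$ be a Hermitian on-site operator. Suppose that $h$ commutes with $\sum_xF(x)q(x)$ for every polynomial $F$ of degree less than $\nu$. With $\hat q_k=\sum_xe^{ik\cdot x}q(x)$, summed over the support of $h$,
\[
M_k(q,q)=\vev{[\hat q_k^\dagger,[h,\hat q_k]]}\ .
\]
The $q(x)$ commute with each other. We may therefore subtract from $e^{ik\cdot x}$, in both places, its Taylor polynomial of degree $\nu-1$. Hence $M_k(q,q)=O(|k|^{2\nu})$, an estimate used for dipoles in \cite{KS}. All the moments along $u$ of degree less than $\nu$ are flat, and all the $\rho_j$ vanish.

If the lowest broken moment along $u$ has degree $c$, then $n_z=1$ for $z\le\nu-c$. There is thus a mode of energy $O(s^{\nu-c})$, at any coupling. For dipole symmetry this gives the quadratic and the linear behaviour found from effective actions in its two ordered phases \cite{CZL}.

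\subsection{Harmonic systems and sharpness}

Let $H$ be quadratic, of finite range and with $M_k\ge0$, with finitely many canonical variables per site. Let $\mathcal O$ consist of the linear operators and the constants. The forms $C$ and $M$ do not depend on the state. Section \ref{rule} uses only these forms, so it applies even if infrared divergences prevent the existence of a vacuum.

By \eqref{transl} it is enough to consider the variables of one site, on which $C_k$ is invertible. Assume that $\det M_{k(s)}$ does not vanish identically. The normal frequencies are the positive solutions of $\det(M_k-\omega C_k)=0$. They are the inverses of the positive eigenvalues of the matrix $C(E_a,E_b)$ in the proof of Lemma \ref{converse}. Therefore, \emph{for a complete $\ff$, exactly $n_z$ branches have $\omega=O(s^z)$}.

Since $C_0$ is invertible, every unbroken charge has a germ that is null for both forms, and can be ignored. Then $\fh_1$ is $\ker M_0$, the space of constant static solutions of the equations of motion, and $\rho_1$ is $i$ times the symplectic form on it. For fluctuations about a homogeneous classical background, every generator in $\ker\Lambda$ produces such a solution, dilatations included. If there are no others, $n_1$ takes the form \eqref{Glod}, with $\Omega$ the symplectic form; compare also \cite{TN}. So \eqref{Glod} is the case $z=1$ of our rule at tree level.

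We next show that nothing is lost in general by keeping only the plane charges.

\begin{proposition}\label{sharp}
Let $\mathcal V$ be any finite-dimensional, translation invariant space of $\mathbb R^n$-valued polynomials. Let $b_{ac}(x)=-b_{ca}(-x)$ be real and finitely supported. There is a finite-range harmonic system with symmetries $Q_F=\sum_xF(x)\cdot q(x)$, $F\in\mathcal V$, and commutators $[q_a(x),q_c(y)]=ib_{ac}(x-y)$, in which the plane charges among the $Q_F$ span a complete set for every $u$.
\end{proposition}

\begin{proof}
The finite-difference operators that annihilate $\mathcal V$ form a module over the Laurent polynomials in the shifts. By Hilbert's basis theorem it has finitely many generators $D_\alpha$. Since $\mathcal V$ is finite-dimensional, any function outside $\mathcal V$ is separated from it by a finitely supported functional. So the common kernel of the $D_\alpha$ is $\mathcal V$.

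With canonical pairs $(\phi_a,\pi_a)$ and $*$ denoting convolution, set
\begin{equation}
q=\pi+\tfrac12b*\phi\ ,\qquad v=\pi-\tfrac12b*\phi\ ,\qquad
H=\frac12\sum_x\Big(v^2+\sum_\alpha(D_\alpha\phi)^2\Big)\ .
\label{model}
\end{equation}
The $q$ have the required commutators and commute with the $v$. Hence each $Q_F$ commutes with every term of $H$. For $X=f(s)\cdot q+g(s)\cdot\phi$,
\[
M(X,X)=|g|^2+\sum_\alpha|\hat D_\alpha(su)f|^2\ ,
\]
where $\hat D_\alpha$ is the Fourier symbol of $D_\alpha$. So $X$ is flat exactly when $g$ and all the $\hat D_\alpha f$ are regular. The second condition says that the profile $F(x)=\Res\,e^{isu\cdot x}f(s)$ satisfies $D_\alpha F=0$. This means that $F$ lies in the complexification of $\mathcal V$.
\end{proof}

\subsection{Pairing of non-uniform charges}

The forms $\rho_j$ with $j\ge2$ describe an effect that \eqref{BMW} and \eqref{Glod} do not detect. In \eqref{model} take $n=2$, let $\mathcal V$ consist of all polynomials of degree at most two, and let the $D_\alpha$ be the third-order differences. Choose $b$ with Fourier symbol $\theta\kappa^2\varepsilon_{ac}$.

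The space $\fh_j$ is spanned by $q_1/s^a$ and $q_2/s^a$ with $1\le a\le\min(j,3)$, and
\[
C(q_1/s^a,q_2/s^c)=i\theta\,s^{2-a-c}\big(1+O(s^2)\big)\ .
\]
A non-zero $\rho_j$ requires $a+c\ge j+3$, which happens only for $a=c=j=3$. The BMW matrix vanishes for every $\theta$, but for $\theta\neq0$ the form $\rho_3$ pairs the two quadrupole charges. The rule gives
\[
(n_1,n_2,n_3,n_4)=\begin{cases}(2,2,2,0)&\text{if }\theta=0\ ,\\(2,2,1,1)&\text{if }\theta\ne0\ .\end{cases}
\]
Two cubic modes turn into one quadratic and one quartic mode. This agrees with the exact frequencies
\begin{equation}
\omega_\pm=\sqrt{\kappa^6+\tfrac14\theta^2\kappa^4}\ \pm\ \tfrac12|\theta|\kappa^2\ .
\end{equation}

Now replace the potential in \eqref{model} by any polynomial in the $D_\alpha\phi$ that is bounded below. Then $M(f\cdot q,f\cdot q)$ is still a quadratic form in the $\hat D_\alpha f$. The charges remain flat and the $\rho_j$ are unchanged. By (i), a mode of energy $O(s^4)$ exists in every vacuum satisfying our hypotheses with $\phi$ and $\pi$ in $\mathcal O$.

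\subsection{Symmetries restored by fluctuations}

One might hope to apply \eqref{Glod} directly to the breaking pattern of the quantum vacuum. This fails. In two spatial dimensions take
\[
H=\frac12\sum_x\big(\pi^2+(\Delta^c\phi)^2\big)\ ,\qquad c\ge1\ ,
\]
where $\Delta$ is the lattice Laplacian. There is a single branch, $\omega=\kappa^{2c}$. The vacuum is the limit of the massive Gaussian vacua. For real, finitely supported $f$ and $g$ it gives
\[
\vev{e^{i\sum_x(f\phi+g\pi)}}=\exp\Big[-\frac14\int\frac{d^2k}{(2\pi)^2}\Big(\frac{|\hat f|^2}{\omega}+\omega|\hat g|^2\Big)\Big]\ .
\]
This is non-zero exactly when $\hat f=O(|k|^c)$, that is, when $f$ annihilates the polynomials of degree less than $c$. Shifts of $\phi$ by such polynomials are therefore unbroken, while shifts of degree $c$ are broken. The latter give $c+1$ independent commuting generators in $\ker\Lambda$, with no Berry curvature. Formula \eqref{Glod} would predict $c+1$ modes. It is correct here only if the classical breaking pattern is used.

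Theorem \ref{thm} applies to the quantum vacuum itself. Let $\mathcal O$ consist of the constants and the linear operators of finite variance. Along any direction, up to null germs, the regular germs are generated by $\pi$ and $s^c\phi$. The flat germs are generated by $\pi/s^{2c}$ and $\phi$, whose commutator matrix has eigenvalues $\pm s^{-2c}$. We obtain one mode, of exponent $2c$. In \eqref{sum1} we have $\dim(\ff/\fh_0)=c$ and $\rank\rho_0=2c$, so the Schwinger terms make up exactly for the restored symmetries.

\section{Some further directions}
\label{further}

The energies $\epsilon_i$ are first moments. In an interacting system, Proposition \ref{spectral} turns them into upper bounds on true excitation energies. It does not show that the modes are sharp quasi-particles. The true dispersion can also be softer, for instance where a stiffness vanishes, and part (ii) does not exclude this. A bound on the static response does exclude it: if $\vev{B_L^\dagger H^{-1}B_L}\le K/\epsilon$, then the weight below $\epsilon/\lambda$ is at most $K/\lambda$. Likewise, part (ii) says nothing about gapless excitations that no finite set of local operators can isolate.

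Beyond the harmonic level, a charge that depends on coordinates transverse to $u$ contributes only if a flat plane charge induces the same variation of the vacuum. The broken rotations of a nematic fluid are not known to have this property, and we obtain no count for them. Explicitly time-dependent charges enter only indirectly, through the $\rho_j$. Long-range interactions, which spoil analyticity, are not covered.

\section{Take home message}

The number of NG modes and their exponents are fixed by the same data: the action of translations on the flat charges, and the equal-time commutators of their densities. The form $\rho_0$ counts the modes enforced by Schwinger terms, and $\rho_1$ gives the type B pairing. The higher forms redistribute the exponents among the modes, while their sum stays fixed by \eqref{sum1}.

\begin{thebibliography}{99}
\bibitem{Naegels} D.~Naegels, \emph{An introduction to Goldstone boson physics and to the coset construction}, arXiv:2110.14504.
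\bibitem{NC} H.~B.~Nielsen and S.~Chadha, Nucl. Phys. B \textbf{105} (1976) 445.
\bibitem{Leutwyler} H.~Leutwyler, Phys. Rev. D \textbf{49} (1994) 3033.
\bibitem{WB} H.~Watanabe and T.~Brauner, Phys. Rev. D \textbf{84} (2011) 125013.
\bibitem{WM} H.~Watanabe and H.~Murayama, Phys. Rev. Lett. \textbf{108} (2012) 251602.
\bibitem{Hidaka} Y.~Hidaka, Phys. Rev. Lett. \textbf{110} (2013) 091601.
\bibitem{TN} D.~A.~Takahashi and M.~Nitta, \emph{Counting rule of Nambu--Goldstone modes for internal and spacetime symmetries: Bogoliubov theory approach}, arXiv:1404.7696.
\bibitem{Koma} T.~Koma, \emph{Dispersion relations of Nambu--Goldstone modes}, arXiv:2105.04970.
\bibitem{GotoKoma} Y.~Goto and T.~Koma, \emph{Nambu--Goldstone modes in a lattice Nambu--Jona-Lasinio model with multi flavor symmetries}, arXiv:2310.15922.
\bibitem{IO} E.~A.~Ivanov and V.~I.~Ogievetsky, Teor. Mat. Fiz. \textbf{25} (1975) 164.
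\bibitem{LM} I.~Low and A.~V.~Manohar, Phys. Rev. Lett. \textbf{88} (2002) 101602.
\bibitem{WMred} H.~Watanabe and H.~Murayama, Phys. Rev. Lett. \textbf{110} (2013) 181601.
\bibitem{HH} T.~Hayata and Y.~Hidaka, Phys. Lett. B \textbf{735} (2014) 195.
\bibitem{Gthesis} A.~G{\l}\'odkowski, \emph{Effective theories for many-body systems with nonuniform symmetries}, arXiv:2607.09427.
\bibitem{Gpair} A.~G{\l}\'odkowski, \emph{Geometric pairing of Nambu--Goldstone modes in spacetime symmetry breaking}, arXiv:2606.28485.
\bibitem{GGHY} T.~Griffin, K.~T.~Grosvenor, P.~Ho\v{r}ava and Z.~Yan, Phys. Rev. D \textbf{88} (2013) 101701.
\bibitem{SLN} C.~Stahl, E.~Lake and R.~Nandkishore, \emph{Spontaneous breaking of multipole symmetries}, arXiv:2111.08041.
\bibitem{CZL} B.-T.~Chen, Z.~Zhou and B.~Lian, \emph{Translationally covariant modulated symmetries: classification and Goldstone}, arXiv:2606.07952.
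\bibitem{Melgar} L.~Melgar, \emph{Anomalous massless modes}, arXiv:1412.1771.
\bibitem{DHM} L.~V.~Delacr\'etaz, D.~M.~Hofman and G.~Mathys, SciPost Phys. \textbf{8} (2020) 047.
\bibitem{Feynman} R.~P.~Feynman, Phys. Rev. \textbf{94} (1954) 262.
\bibitem{Wagner} H.~Wagner, Z. Phys. \textbf{195} (1966) 273.
\bibitem{Rowe} D.~J.~Rowe, Rev. Mod. Phys. \textbf{40} (1968) 153.
\bibitem{GLR} I.~Gohberg, P.~Lancaster and L.~Rodman, Ann. of Math. \textbf{112} (1980) 33.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{AN} L.~Alberte and A.~Nicolis, JHEP \textbf{07} (2020) 076.
\bibitem{KS} A.~Kapustin and L.~Spodyneiko, Phys. Rev. B \textbf{106} (2022) 245125.
\end{thebibliography}

\end{document}
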